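\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Persistence of the electronic gap of cyclic polythiophene upon bipolaron doping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ground states of doped cyclic polythiophene (PT) are studied in the modified $\sigma$-bond compressibility model, with no assumption on the pattern of bond lengths. If the site energies are coupled weakly enough to the bonds, and in particular in the unmodified model, we prove that every ground state has a gap at the Fermi level which is bounded below independently of ring size and dopant concentration. So there is no insulator-metal transition for either parity of the number of bipolarons. The form with two singly occupied orbitals lies above the closed shell by an amount with the same uniform lower bound. The method also proves Peierls' gap, at every coupling strength, for the ground states of large Holstein rings at all fillings and of large Su-Schrieffer-Heeger rings at all fillings other than one half.
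\end{abstract}

\maketitle

Polythiophene (PT) is a semiconductor with a band gap of about 2 eV, and its films turn metallic at dopant concentrations of 20--30 mol\% \cite{chung,jugnet}. The added charge is stored mainly in bipolarons \cite{heeger}, and there are several proposals for how a metal can arise from them. One is a change from a bipolaron lattice to a polaron lattice \cite{sb}. Another is the clustering of bipolarons, since regular lattices of them were found numerically to remain gapped \cite{lavarda}.

Giri and Kundu \cite{gk} proposed that aromaticity is responsible, and computed rings of up to $N=140$ thiophene units. For an odd number of bipolarons and concentrations above 14 mol\%, they found a quinoid form with a period of one unit and a gap proportional to $1/N$. They argued that this metal survives as $N\to\infty$. For an even number they found the closed-shell (S) configuration to be lower than the configuration with two singly occupied orbitals (T), but conjectured that T becomes the stable one beyond a critical size.

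These claims concern the global minimum of the energy, about which Peierls' argument \cite{peierls} says little. That argument shows that a uniform metal can lower its energy. It does not show that the lowest of all geometries, which need not be periodic, has a gap. At half filling the lowest geometry is known from special symmetries, both for polyenes \cite{kl,ln} and for the Holstein model \cite{lm}. At other fillings there are exact solutions for integrable choices of the elastic energy \cite{bdk}, and there are results for the Holstein model at strong coupling \cite{aar}. At weak coupling the closest result is that of Benfatto, Gentile and Mastropietro \cite{bgm}. For rational filling, and a coupling that must decrease as the denominator grows, they construct gapped configurations which are local minima among those of the same period. We know of no earlier proof of a size-independent gap for global minima at general filling and coupling. Such a proof is given here, first for PT and then for the two standard chains.

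We use the $\sigma$-bond compressibility model \cite{lhs} in the modified form of Ref.~\cite{gk}. The ring has $N\ge3$ units. Each is a pentagon of carbon atoms $1,2,3,4$ and a sulfur atom $s$, and a link bond joins atom 4 to atom 1 of the next unit. For a bond $b$ of length $R_b$ put $x_b=R_b^0-R_b$, where $R_b^0$ is its $\sigma$-bond length. The one-electron matrix $H$ has the entry $-t_b$ on the bond $b$ and the entry $\epsilon_p$ on the atom $p$, where
\begin{equation}
t_b=Ae^{-R_b/B},\qquad \epsilon_p=\bar\epsilon_p+\chi_p\sum_{b\ni p}f_b,\qquad f_b=t_b(x_b-B).
\end{equation}
The reference terms of Ref.~\cite{gk} are included in the constants $\bar\epsilon_p$. The unmodified model has $\chi_p=0$. Let $P$ and $P'$ be real projections of ranks $n$ and $n'$ onto the orbitals occupied by the two spins, and let $\gamma=P+P'$. The total energy is
\begin{equation}
\mathcal E(x,\gamma)=\tr H\gamma+C'\sum_bf_b ,
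\end{equation}
and $E(n,n')$ denotes its minimum over the projections and all bond lengths. The parameters $A,B,C'$ are positive, and we assume throughout that $\bar\chi=\max_p|\chi_p|\le C'/8$. A ring with $n_B$ bipolarons has $n=n'=3N-n_B$.

Fix $n\ge n'$ with $n\geq1$, and take any geometry $x$ that attains $E(n,n')$. Let $e_1\le e_2\le\cdots$ be its levels and $\varphi_1,\varphi_2,\dots$ its real orthonormal orbitals. Put $\mu=e_n$, $h=H-\mu$ and $\eta_p=\epsilon_p-\mu$. We need \emph{one} of the following two conditions:
\begin{gather}
|\chi_p|\le\chi_*\ \text{ on carbon},\qquad |\chi_p|\le\chi_*|\eta_p|\ \text{ on sulfur};\label{ca}\\
|\eta_p|\ge d+\bar\chi\sum_{b\ni p}t_b|x_b|\quad\text{for all }p,\ \text{with some } d>0.\label{cb}
\end{gather}
Here energies are in eV, and $\chi_*>0$ is a constant, found below, that depends only on the other parameters of the model. If $\chi_p$ is small on carbon and zero on sulfur, (\ref{ca}) holds for all $N,n,n'$. Condition (\ref{cb}) allows larger couplings and can be checked directly on a computed geometry.

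Our main result is the following. \emph{Under (\ref{ca}) or (\ref{cb}) there is a $\Delta>0$, depending only on the parameters of the model (and on $d$), and not on $N$, $n$, $n'$ or the choice of minimizing geometry, such that}
\begin{align}
e_{n+1}-e_n&\ge\Delta &&\text{if the level $n+1$ exists},\label{r1}\\
E(n,n')-E(n-1,n'+1)&\ge\Delta&&\text{if } n\ge n'+2,\label{r2}\\
2E(n,n')-E(n,n)-E(n',n')&\ge\Delta&&\text{if } n=n'+1.\label{r3}
\end{align}
So the charge gap, the spin gap after relaxation of the lattice, and the binding energy of a bipolaron are all bounded below. The proof first turns minimality into two inequalities for $h$, and then uses a sum rule to show that no gapless chain satisfies both. We write $c$ for positive constants, with the same dependence as $\Delta$, which may change from line to line. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

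We begin with the energy gained by relaxing the bonds. For $b=(p,q)$ write $\gamma_b=\gamma_{pq}$ and $k_b=C'+\chi_p\gamma_{pp}+\chi_q\gamma_{qq}$. Then $|\gamma_b|\le1$ and $C'/2\le k_b\le3C'/2$. At fixed $\gamma$ the energy is a constant plus a sum of functions of single bonds,
\[
F_b=-2\gamma_bt_b+k_bf_b,\qquad \frac{dF_b}{dx_b}=\frac{t_b}{B}\,(k_bx_b-2\gamma_b).
\]
Each has its only minimum at $x_b=2\gamma_b/k_b$, in the interval $|x_b|\le4/C'$. Hence $E(n,n')$ is attained, and in a minimizing geometry $1/c\le t_b\le c$ and $\|h\|\le c$.

From now on $P$ and $P'$ project onto the first $n$ and $n'$ orbitals $\varphi_i$, and $\gamma_0=P+P'$. Take any other pair of projections, of ranks $l$ and $l'$ and with sum $\gamma_0+Q$. In the geometry $x$ the new state has $dF_b/dx_b=-t_bw_b(Q)/B$, where
\[
w_b(Q)=2Q_b-x_b(\chi_pQ_{pp}+\chi_qQ_{qq}).
\]
Since $|F_b''|\le c$ on the above interval, relaxing the bond $b$ gains at least $(F_b')^2/2c$. So there is a constant $\kappa>0$ with
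\begin{equation}
E(l,l')\le E(n,n')+\tr HQ-\kappa\|w(Q)\|^2 .\label{master}
\end{equation}

We next show that the forces $w_b$ detect every local change of low energy. For real symmetric $Q$, let $\rho(Q)$ be the list of its entries on all bonds and its diagonal entries on all carbon atoms. We claim that
\begin{equation}
\|\rho(Q)\|^2\le c\left(\|w(Q)\|^2+\|hQ\|_2^2\right).\label{control}
\end{equation}
Suppose first that (\ref{ca}) holds. Within one unit, let $\equiv$ mean equality up to a linear combination, with bounded coefficients, of bond entries of $Q$ and entries of $hQ$ in that unit. The entries $33$, $23$, $31$, $s1$ and $21$ of $hQ$ give, in this order,
\begin{gather*}
\eta_3Q_{33}\equiv0,\qquad t_{12}Q_{13}+t_{23}Q_{33}\equiv0,\qquad \eta_3Q_{13}\equiv t_{34}Q_{14},\\
t_{s1}Q_{11}+t_{s4}Q_{14}\equiv0,\qquad t_{12}Q_{11}+t_{23}Q_{13}\equiv0 .
\end{gather*}
The first three relations give $Q_{14}\equiv0$. The fourth then gives $Q_{11}\equiv0$, the fifth gives $Q_{13}\equiv0$, and the second gives $Q_{33}\equiv0$. We have divided only by hopping elements. The mirror argument gives $Q_{44}\equiv Q_{22}\equiv0$, and the entry $ss$ gives $\eta_sQ_{ss}\equiv0$.

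So the list $Y$ of all carbon entries $Q_{pp}$ and all $\eta_sQ_{ss}$ obeys $\|Y\|\le c(\|(Q_b)\|+\|hQ\|_2)$. By the definition of $w_b$ and (\ref{ca}), $\|(Q_b)\|\le\|w(Q)\|+c\chi_*\|Y\|$. Neither constant depends on $\chi_*$. For small enough $\chi_*$ the last term can be absorbed, and (\ref{control}) follows.

Suppose instead that (\ref{cb}) holds, and put $y_p=Q_{pp}$ for every atom. Then
\[
(hQ)_{pp}=\eta_py_p-\tfrac12\sum_{b=(p,q)}t_b\left[w_b(Q)+x_b(\chi_py_p+\chi_qy_q)\right].
\]
Multiply by $y_p\operatorname{sgn}\eta_p$ and sum over $p$. The terms containing $\chi$ are at most $\bar\chi\sum_bt_b|x_b|(y_p^2+y_q^2)$ in size. Hence $d\|y\|\le c(\|w(Q)\|+\|hQ\|_2)$, which again gives (\ref{control}).

We apply (\ref{master}) and (\ref{control}) to two kinds of trial state. Put $\Gamma=1-2P$, so that $\Gamma h=|h|$, and put $q(u)=\langle u,|h|u\rangle$.

The first kind is a rotation, $Q=e^{\tau\Omega}Pe^{-\tau\Omega}-P$, with $\Omega$ real and antisymmetric. Since $P+Q$ is a projection, $Q^2=(1-P)Q(1-P)-PQP$. Therefore $\tr HQ=\tr|h|Q^2$, and also $\|hQ\|_2^2\le\|h\|\tr|h|Q^2$. As $\tau\to0$ we have $2Q/\tau\to[\Gamma,\Omega]$, and so
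\begin{equation}
\|\rho(X)\|^2\le K\tr|h|X^2\qquad\text{for }X=[\Gamma,\Omega].\label{rot}
\end{equation}
Here $K=c(1+1/\kappa)\ge1$.

The second kind moves one electron from a real unit vector $v$ to a real unit vector $u$, possibly reversing its spin, so that $Q=uu^T-vv^T$. Then $\tr HQ\le q(u)+q(v)$ and $\|hQ\|_2^2\le2\|h\|[q(u)+q(v)]$. Let products such as $u^2$ and $uv$ be taken atom by atom, on the carbon atoms only. If the move is allowed by the exclusion principle, and $D=E(n,n')-E(l,l')\geq0$, we obtain
\begin{equation}
\|u^2-v^2\|^2\le K\,[\,q(u)+q(v)+D\,].\label{exch}
\end{equation}
For a move that keeps the spin, $D=0$.

We come now to the central estimate, which holds for any chain. Let $h$ be a real symmetric matrix on a ring of $N\ge3$ units. Its only entries between different units are the elements $-t_j$ of the links, where link $j$ joins one site of unit $j$ to one site of unit $j+1$. Write $u_j$ for the part of a vector $u$ in unit $j$, and $I(u)=\sum_j\|u_j\|^4$. Write $X^{(j)}$ for the $2\times2$ block of a matrix $X$ on link $j$. Let $\Gamma$ be a real symmetric involution with $\Gamma h=h\Gamma=|h|$, and let $\psi$ be a real unit vector with $h\psi=0$ and $\Gamma\psi=-\psi$. \emph{Suppose that, with $K\ge1$ and $\sigma\geq0$,}
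\begin{align}
\sum_j\|X^{(j)}\|^2&\le K\tr|h|X^2&&\text{for all }X=[\Gamma,\Omega],\label{h1}\\
I(u)&\le K\|u\|^2q(u)+\sigma^2\|u\|^4&&\text{for all real }u.\label{h2}
\end{align}
\emph{Then, with $c$ depending only on an upper bound for $\|h\|$,}
\begin{equation}
\sigma\ge\tfrac18e^{-cK^2}.\label{key}
\end{equation}
Inequality (\ref{h1}) is a linearized form of the positive-density Lieb-Thirring inequality, which is known to fail logarithmically for free fermions in one dimension \cite{flls}. The point of (\ref{key}) is that the logarithm appears without any periodicity or knowledge of the orbitals. Our trial generator is a ring version of the operator $\psi\,\partial^{-1}\psi$ of soliton theory \cite{oevel}.

To prove (\ref{key}), put $m_j=\|\psi_j\|^2$, $\omega_j=(m_j+m_{j+1})/2$ and $I=I(\psi)$. Then $\sum_j\omega_j=1$ and $\sum_j\omega_j^2\le I$. Let $\alpha_j$ and $\beta_j$ be the amplitudes of $\psi$ on the first and second site of link $j$. Let $J_j$ be the vector with amplitudes $t_j\beta_j$ and $-t_j\alpha_j$ on these two sites and zero elsewhere. From $h\psi=0$ we have
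\[
h\psi_j=J_j-J_{j-1},\qquad\text{and clearly}\quad\langle\psi,J_j\rangle=0 .
\]
Define a periodic sequence of vectors $\theta_j$ by
\begin{equation}
\theta_j-\theta_{j-1}=\psi_j-m_j\psi,\qquad\sum_j\omega_j\theta_j=0 .\label{theta}
\end{equation}
This is possible because the increments sum to zero. The vector $h\theta_j-J_j$ does not depend on $j$. So, with $\Lambda_j=\langle\theta_j,\Gamma J_j\rangle$,
\begin{equation}
L:=\sum_j\omega_j\,q(\theta_j)=\sum_j\omega_j\Lambda_j .\label{L}
\end{equation}
We shall bound $L$ from above by means of (\ref{h1}) and from below by means of (\ref{h2}).

For the upper bound put $\bar\theta_j=(\theta_{j-1}+\theta_j)/2$, so that $\sum_jm_j\bar\theta_j=0$, and choose
\[
\Omega=\sum_j\bar\theta_j\psi_j^T=\sum_j\bar\theta_j(\theta_j-\theta_{j-1})^T .
\]
In the second form the sum for $\Omega+\Omega^T$ telescopes to zero, so $\Omega$ is antisymmetric. The first form gives $\Omega\psi=0$, and hence $X\psi=0$ for the symmetric matrix $X=[\Gamma,\Omega]$. Using $\Omega=-\sum_j\psi_j\bar\theta_j^T$ and summing by parts, we find
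\[
h\Omega=\sum_jJ_j(z_j-\omega_j\psi)^T,\qquad z_j=\tfrac12(\psi_j+\psi_{j+1}).
\]
Now $\Gamma X=\Omega-\Gamma\Omega\Gamma$, and $X$ anticommutes with $\Gamma$. This gives the sum rule
\begin{equation}
\tr|h|X^2=2\tr h\Omega X=2\sum_j\langle z_j,XJ_j\rangle .\label{sum}
\end{equation}

The terms of (\ref{sum}) are local. By (\ref{theta}), $\|\theta_j-\theta_{j-1}\|^2\le m_j$. So any $v$ supported in the units $j$ and $j+1$ satisfies $\|\Omega v-\langle\psi,v\rangle\theta_j\|\le\omega_j\|v\|$. In particular $\|\Omega J_j\|\le\omega_j\|J_j\|$. Since $\langle v,XJ_j\rangle=\langle\Gamma v,\Omega J_j\rangle+\langle\Omega v,\Gamma J_j\rangle$, it follows that
\begin{equation}
\left|\langle v,XJ_j\rangle-\langle\psi,v\rangle\Lambda_j\right|\le2\omega_j\|v\|\,\|J_j\| .\label{local}
\end{equation}
First take $v=z_j$. Then $\langle\psi,v\rangle=\omega_j$ and $\|v\|\|J_j\|\le\|h\|\omega_j$, so (\ref{L}) and (\ref{sum}) give
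\[
\tr|h|X^2\le2L+4\|h\|I .
\]
Next take for $v$ the restriction of $\psi$ to the two sites of link $j$. Then $\langle\psi,v\rangle=\|v\|^2$ and $\|J_j\|=|t_j|\|v\|$, so
\[
|\Lambda_j|\le\|h\|\left(\|X^{(j)}\|+2\omega_j\right).
\]
This also holds if $v=0$, since then $\Lambda_j=0$. The Schwarz inequality in (\ref{L}), together with (\ref{h1}), now yields $L\le c\,[KI(L+I)]^{1/2}+cI$. Therefore
\begin{equation}
L\le cKI .\label{upper}
\end{equation}

For the lower bound we measure distance along the ring by the weight of $\psi$. Divide a circle of length one into consecutive arcs $A_j$ of lengths $m_j$. Let $\theta(y)$ interpolate linearly from $\theta_{j-1}$ to $\theta_j$ on $A_j$. Then $\theta'=\psi_j/m_j-\psi$ on $A_j$, and $\int q(\theta(y))\,dy\le L$ by convexity.

Let $G$ equal 1 on $[-\frac14,\frac14]$, vanish outside $[-\frac12,\frac12]$, and be linear in between. For $0<r\le1$ regard $G_r(y)=G(y/r)$ as a function on the circle. For each point $a$ of the circle define
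\[
u_{r,a}=\sum_{j:\,m_j>0}\frac{\psi_j}{m_j}\int_{A_j}G_r(y-a)\,dy=\int G_r(y-a)\,\theta'(y)\,dy+\psi\int G_r .
\]
The first form shows that $\|u_{r,a}\|^2\le\int G_r^2\le r$. In the second form the multiple of $\psi$ does not contribute to $q$. So Parseval's identity gives
\[
\int q(u_{r,a})\,da=\sum_k|2\pi kr\,\hat G(kr)|^2q(\hat\theta_k),
\]
where $\hat\theta_k$ are the Fourier coefficients of $\theta$ and $\hat G$ is the Fourier transform of $G$. Since $\hat G(\xi)=O(\xi^{-2})$, the integral $\int_0^\infty\xi|\hat G(\xi)|^2d\xi$ is finite. Hence
\begin{equation}
\int_0^1\frac{dr}{r}\int q(u_{r,a})\,da\le cL .\label{scales}
\end{equation}

Applied to $\psi$, (\ref{h2}) shows that $\sigma>0$ and $m_j\le\sigma$. We may assume $\sigma<1/8$. Call $j$ good for $(r,a)$ if $A_j\subset[a-r/4,a+r/4]$ and $m_j\ge2\sigma r$. In a good unit $u_{r,a}$ coincides with $\psi$. If there is a good $j$, then $\sigma^2\|u_{r,a}\|^4\le m_j^2/4\le I(u_{r,a})/4$. So in every case (\ref{h2}) gives
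\[
q(u_{r,a})\ge\frac{3}{4Kr}\sum_{j\ \rm good}m_j^2 .
\]
For $4m_j\le r\le m_j/2\sigma$, a range which lies in $(0,1]$ when $m_j>0$, the unit $j$ is good for a set of $a$ of length $r/2-m_j\ge r/4$. Inserting this in (\ref{scales}), we obtain
\begin{equation}
cL\ge\frac{3}{16K}\sum_{j:\,m_j>0}m_j^2\int_{4m_j}^{m_j/2\sigma}\frac{dr}{r}=\frac{3I}{16K}\ln\frac1{8\sigma}.\label{lower}
\end{equation}
As $I>0$, (\ref{upper}) and (\ref{lower}) prove (\ref{key}).

We return to PT and take $\psi=\varphi_n$. Both ends of a link are carbon atoms, so (\ref{rot}) gives (\ref{h1}) with the constant $2K$. The component of $hu$ on atom 1 expresses the sulfur amplitude of $u$ through carbon amplitudes and that component. Since $\|hu\|^4\le\|h\|^3q(u)$ for a unit vector, it follows that $I(u)\le c[\|u^2\|^2+q(u)]$. This leads to the following criterion. \emph{Suppose that the orbital space is the orthogonal sum of at most three subspaces invariant under $h$, and that every real unit vector in each of them satisfies}
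\begin{equation}
\|u^2\|^2\le2Kq(u)+\zeta .\label{crit}
\end{equation}
\emph{Then $\zeta\ge e^{-cK^2}$.} Indeed, $I^{1/4}$ is a norm and $q$ is additive over the subspaces. So (\ref{h2}) holds with the constant $cK$ and with $\sigma^2=c\zeta$, and (\ref{key}) applies.

We first discuss the gap $g=e_{n+1}-e_n$, which decides the case of an odd number of bipolarons. Put $\varphi=\varphi_{n+1}$ and $u_\pm=(\psi\pm\varphi)/\sqrt2$. Moving an electron from $\psi$ to $\varphi$ gives $\|\psi^2-\varphi^2\|^2\le Kg$ by (\ref{exch}). Moving it to $u_\pm$ gives $\|u_\pm^2-\psi^2\|^2\le Kg/2$, and so $\|2\psi\varphi\|^2=\|u_+^2-u_-^2\|^2\le2Kg$. Therefore
\begin{equation}
\|\psi^2+\varphi^2\|^2=\|\psi^2-\varphi^2\|^2+\|2\psi\varphi\|^2\le3Kg .\label{pair}
\end{equation}
For a unit vector $u$ in the range of $1-P$, move an electron from $\psi$ to $u$. For $u$ in the range of $P$, move one from $u$ to $\varphi$. In both cases (\ref{exch}) and (\ref{pair}) give (\ref{crit}) with $\zeta=8Kg$. Hence $g\ge e^{-cK^2}$, which is (\ref{r1}).

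This excludes the uniform quinoid form as the ground state of a large ring. Suppose that a ground state with $n_B$ bipolarons has a period of $M$ units, where $M$ divides $N$. Then $H$ splits into $N/M$ Bloch blocks, obtained by putting the phase $2\pi k/N$, $0\le k<N/M$, on every link. Consecutive blocks differ in norm by at most $2\pi t_{\max}/N$. Once $N>2\pi t_{\max}/\Delta$, no level can cross the gap from one block to the next. All blocks then have the same number of occupied levels, so $N/M$ divides $n=3N-n_B$. Thus \emph{every period contains a whole number of bipolarons}. For $0<n_B<N$ a period of one unit is impossible, whether or not the backbone obeys the $4n+2$ rule.

We turn to the T-configuration, proposed for an even number of bipolarons. Let $n\ge n'+2$ and $D=E(n,n')-E(n-1,n'+1)$. Moving an electron from $\varphi_n$ to $\varphi_{n'+1}$ with reversal of its spin shows that $D\ge e_n-e_{n'+1}\ge0$. Split the orbital space into its doubly occupied, singly occupied and empty parts. On unit vectors of the singly occupied part, $q\le D$. For any two such vectors we can remove a majority electron from $v$ and add a minority electron to $u$, so (\ref{exch}) gives $\|u^2-v^2\|^2\le3KD$. Apply this to $\psi$ and $\varphi=\varphi_{n-1}$, and to their combinations $u_\pm$. The identity in (\ref{pair}) then gives $\|\psi^2\|^2\le6KD$.

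Moreover, every unit vector $u$ in any of the three parts satisfies
\begin{equation}
\|u^2-\psi^2\|^2\le K[q(u)+D].\label{three}
\end{equation}
For empty $u$, move the majority electron from $\psi$ to $u$. For doubly occupied $u$, move the minority electron from $u$ to $\psi$. For singly occupied $u$, use the move just described with $v=\psi$. So (\ref{crit}) holds with $\zeta=14KD$, and $D\ge e^{-cK^2}$. This is (\ref{r2}).

In this model the energy depends only on the geometry and on $\gamma$. So a state with two singly occupied orbitals and $\nu-1$ doubly occupied ones has energy at least $E(\nu+1,\nu-1)$, in every geometry and for either spin coupling. By (\ref{r2}) this is at least $E(\nu,\nu)+\Delta$. There is thus no critical size beyond which the T-configuration becomes stable.

Finally let $n=n'+1$. The singly occupied part is spanned by $\psi$, and (\ref{three}) holds with $D=0$. The criterion gives $\|\psi^2\|^2\ge e^{-cK^2}$, so the odd electron is self-trapped. Adding the two inequalities (\ref{master}) for $Q=\pm\psi\psi^T$, and using (\ref{control}) with $hQ=0$, we find
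\[
2E(n,n')-E(n,n)-E(n',n')\ge2\kappa\|w(\psi\psi^T)\|^2\ge\kappa\|\psi^2\|^2/c .
\]
This proves (\ref{r3}) and completes the proof of the main result.

The same argument applies to the two standard chains, with one site in each unit and a coupling $\lambda>0$. The Su-Schrieffer-Heeger (SSH) ring has $\epsilon_p=0$, free real hoppings $t_b$, and the elastic energy $\sum_b(t_b-1)^2/\lambda$. The Holstein ring has $t_b=1$, free site energies $\epsilon_p$, and the elastic energy $\sum_p\epsilon_p^2/2\lambda$. \emph{For the SSH ring, (\ref{r1})--(\ref{r3}) hold with $\Delta=\Delta(\lambda,\delta)>0$ whenever $|n/N-\frac12|\ge\delta>0$ and $N\ge6/\delta$. For the Holstein ring they hold with $\Delta=\Delta(\lambda)>0$ for all $n$ and $n'$, provided $N\ge N_0(\lambda)$.}

In these models minimizers obey $t_b=1+\lambda\gamma_b$ and $\epsilon_p=-\lambda\gamma_{pp}$ respectively, so $\|h\|$ is bounded. Completing the square gives (\ref{master}), with $w_b=Q_b$ and $\kappa=\lambda$ for the SSH ring, and with $w_p=Q_{pp}$ and $\kappa=\lambda/2$ for the Holstein ring. Let $\rho(Q)$ now list all diagonal and bond entries. Since $I(u)=\|u^2\|^2$, only (\ref{control}) remains to be checked.

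For the SSH ring, the diagonal entries of $hQ$ give (\ref{control}) as soon as $|\mu|\ge d>0$. To bound $|\mu|$, note that reversing the signs of any two hoppings does not change the levels. So a minimizer cannot have two negative hoppings. Nor can it have two in $[0,1)$. If it had, we could scale both up slightly, or raise both from zero if both vanish. The electronic energy is concave and even in the scale factor and so would not increase, while the elastic energy would decrease. Hence at most two hoppings are smaller than 1.

By deleting at most four sites we obtain a matrix $H'$ consisting of open chains of even length with hoppings at least 1. Its spectrum is symmetric, $|\det H'|\ge1$, and $\|H'\|\le2+2\lambda$. As in Ref.~\cite{cs}, the determinant limits the number of small levels: at most $\delta N$ lie in $[-d,d]$ if $d=(2+2\lambda)^{-1/\delta}$. By the min-max principle, $H$ has at least $(N-4-\delta N)/2\ge N/2-\delta N+1$ levels below $-d$, and the same bound holds for the levels above $d$. So $|\mu|>d$.

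For the Holstein ring, let $\equiv$ mean equality up to bounded multiples of nearby diagonal entries of $Q$ and entries of $hQ$. The entries $(p,p)$ and $(p,p\pm1)$ of $hQ$ give
\[
Q_{p,p+1}+Q_{p,p-1}\equiv0,\qquad\eta_p(Q_{p,p+1}-Q_{p,p-1})\equiv0 .
\]
So (\ref{control}) holds, with $c$ depending on $\lambda$, $\ell$ and $d$, if every stretch of $\ell$ sites contains one with $|\eta_p|\ge d$. We claim that some $\ell$ and $d$, depending only on $\lambda$, work for all minimizers with $N\ge\ell$.

If not, there are minimizers with stretches of length $\ell\to\infty$ on which $\max|\eta_p|\to0$. Centre these stretches at the origin of the infinite chain. Then $h$ converges strongly to the uniform chain $h_0$, whose levels are $e(k)=-2\cos k$, and $|h|\to|h_0|$ strongly. Since $\Gamma h=|h|$ and $h_0$ has dense range, $\Gamma\to\Gamma_0=\operatorname{sgn}h_0$ strongly. Rotations in (\ref{master}) give $\frac\lambda2\sum_pX_{pp}^2\le\tr|h|X^2$. For $\Omega$ of finite support this passes to the limit. By density it then holds for $h_0$ and all real symmetric Hilbert-Schmidt $X$ that anticommute with $\Gamma_0$, since these equal $[\Gamma_0,\Gamma_0X/2]$.

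Take a real square-summable $V$ and $\tau>0$. Let $X$ have the kernel $\hat V(k-k')/(|e(k)|+|e(k')|+\tau)$ where $e(k)e(k')<0$, and zero elsewhere. With $Z=\sum_pV_pX_{pp}$ we have $\tr|h_0|X^2\le Z/2$, and the Schwarz inequality gives $Z\le\|V\|^2/\lambda$. On the other hand, concentrating $\hat V$ near the wave number $\pi$ makes $Z/\|V\|^2$ approach $\int_0^{2\pi}dk/[2\pi(4|\cos k|+\tau)]$, which diverges as $\tau\to0$. This contradiction proves the claim, and with it the result for both chains.

At weak coupling the bound can be made quantitative. Let $|n/N-\frac12|\ge\delta$, $N\ge6/\delta$ and $\lambda\le\delta$. For the SSH ring $d\geq4^{-1/\delta}$. For the Holstein ring, comparison with the uniform levels $-2\cos(2\pi\lfloor n/2\rfloor/N)$ gives $|\eta_p|\ge10\delta/3-2\lambda\ge\delta$ at every site. So in both models $K\le c/\lambda$, and
\[
\Delta\ge e^{-c/\lambda^2},
\]
with $c$ depending only on $\delta$. Unlike the result of Ref.~\cite{bgm}, this applies to global minima and has no dependence on the denominator of the filling. We do not expect the exponent to be optimal, since the configurations of Ref.~\cite{bgm} have a gap of order $e^{-c/\lambda}$ in our notation.

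To relate these results to the earlier calculations, three limitations should be noted. (i) We have not evaluated $\Delta$, and the size $2\pi t_{\max}/\Delta$ may well exceed 140 units. So we dispute the extrapolation of Ref.~\cite{gk} to large rings, and not the numbers computed there. (ii) That paper does not list its fitted $\chi_p$, and we have not verified our conditions for them. For PT with couplings outside these conditions the uniform gap is not proved here. (iii) The theorems concern global minima, and they neither exclude metastable geometries with a small gap nor determine the pattern of bond lengths.

Within their range, the results show that closing a PT chain into a ring cannot make it a metal at any dopant concentration. When (\ref{ca}) holds in all spin sectors, iterating (\ref{r2}) also shows that each pair of unpaired electrons costs at least $\Delta$, so that a polaron lattice is never the ground state. The metallic state of doped films, and the polaron pair reported for the dication of cyclo[10]thiophene \cite{zhang}, then call for effects that the model omits, such as electron repulsion, dopant potentials, coupling between chains or lattice fluctuations.

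\end{document}
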